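\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\rr}{\mathsf r}
\newcommand{\s}{\mathsf s}
\newcommand{\N}{\mathsf N}
\newcommand{\G}{\mathsf G}
\newcommand{\End}{\mathsf{End}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\D}{\mathcal D}
\newcommand{\SN}{\mathcal S^{\mathcal N}}
\newcommand{\SG}{\mathcal S^{\mathcal G}}
\newcommand{\SH}{\widehat{\mathcal S}}
\newcommand{\SL}{\mathcal S}
\newcommand{\DE}{\mathcal{DE}}
\newcommand{\NE}{\mathcal{NE}}
\newcommand{\ev}{\mathsf{ev}}
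\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\Nec}{\mathsf{Nec}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\lc}[2]{#1\,{::}\,#2}
\newcommand{\pr}[2]{#1\llbracket #2\rrbracket}

\title{Event Structures of Multiparty Sessions:\\
Isomorphism without Typing and a Characterisation of Well-formedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castellani, Dezani-Ciancaglini and Giannini interpreted multiparty sessions as flow event structures and global types as prime event structures, and stated that a typed session and its type have isomorphic domains of configurations. We show that this holds for up to three participants and fails for four. After a small change to the flow event structure, we prove the isomorphism with no typing hypothesis. We then solve their open problem of characterising the event structures of well-formed global types: besides regularity and elementary conditions on labels, the only requirement is a finite Kraft equality for each local history. A variant covers projection with full merge.
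\end{abstract}

\section{Introduction}

Multiparty session types~\cite{HYC} describe a protocol from two points of view. A \emph{network} assigns a sequential process to each participant, while a \emph{global type} arranges all the communications in one tree. A well-formed global type types a network when the processes conform to its projections. Typing guarantees that the network follows the protocol and that every waiting participant can make progress.

Neither syntax displays which communications are concurrent, whereas event structures~\cite{NPW} do. Castellani, Dezani-Ciancaglini and Giannini~\cite{CDG} interpreted a synchronous network $\N$ as a \emph{Flow Event Structure} (FES) $\SN(\N)$, and a global type $\G$ as a \emph{Prime Event Structure} (PES) $\SG(\G)$. Their main result~\cite[Theorem~8.18]{CDG} states that the two have isomorphic domains of configurations whenever $\G$ types $\N$.\footnote{Definitions and statement numbers are those of the arXiv version of~\cite{CDG} of January 2022.} They also asked for a structural description of the event structures of typable networks, and conjectured part of one. Castellani and Giannini~\cite{CG} later found necessary conditions on the PES of a well-formed type, as a first step towards such a description.

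In this paper we correct the isomorphism theorem, extend it to all networks, and give the missing description.
\begin{itemize}
\item \emph{The theorem of~\cite{CDG} is false as stated.} We give a finite typed network with four participants whose FES has more configurations than the PES of its type (Theorem~\ref{th:counter}). The statement is true with at most three participants, and also for networks that are exactly the projections of their type (Theorem~\ref{th:range}).
\item \emph{A corrected theorem holds for every network.} We define a FES $\SH(\N)$ with the same communication events, which has the same configurations as $\SN(\N)$ in the two cases just mentioned. Every network $\N$, typable or not, has a global type with the same traces. For every such type $\G$, the domains of $\SH(\N)$ and $\SG(\G)$ are isomorphic (Theorem~\ref{th:iso}).
\item \emph{The event structures of well-formed types are characterised by one equation.} Give an event $e$ of a participant $\rr$ the probability $w_\rr(e)$ that the choices below $e$ in which $\rr$ takes no part, if made uniformly at random, allow $e$. A labelled PES comes from a well-formed type if and only if it satisfies four basic axioms and, for each local history of each $\rr$, the events with that history are finitely many and
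\[ \textstyle\sum_e w_\rr(e)=1 . \]
Similar equations characterise the types that are well formed with full merge (Theorem~\ref{th:char}). The conditions proposed in~\cite{CDG,CG} are not sufficient (Example~\ref{ex:hidden}).
\end{itemize}

Sections~\ref{sec:calc} and~\ref{sec:es} recall the calculus and the event structures that we need. Section~\ref{sec:net} gives the new semantics of networks, Section~\ref{sec:iso} proves the isomorphism, and Section~\ref{sec:char} proves the characterisation. Section~\ref{sec:narrow} returns to the original semantics, and Section~\ref{sec:rel} compares our results with earlier work.

\section{Networks and Global Types}\label{sec:calc}

We use the calculus of~\cite{CDG}. Participants are written $\p,\q,\rr,\s$, and messages $\lambda,\mu$. An \emph{action} $\pi$ is an output $\q!\lambda$ or an input $\q?\lambda$, and it \emph{addresses} $\q$. A \emph{communication} $\alpha=\p\q\lambda$ has a sender $\p$ and a different receiver $\q$. A \emph{trace} $\sigma$ is a finite sequence of communications. Its projection $\sigma@\rr$ is the sequence of actions of $\rr$ in $\sigma$. The prefix order on sequences is $\sqsubseteq$, and \emph{comparable} refers to this order.

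\begin{definition}[Processes, networks and global types]
Processes and global types are the regular trees generated coinductively by
\[
P::=\bigoplus_{i\in I}\q!\lambda_i;P_i \;\Big|\; \sum_{i\in I}\q?\lambda_i;P_i \;\Big|\; \zero
\qquad\qquad
\G::=\p\to\q:\boxplus_{i\in I}\lambda_i;\G_i \;\Big|\; \End ,
\]
where $I$ is finite and non-empty and the $\lambda_i$ are distinct. A network is a finite composition $\N=\pr{\p_1}{P_1}\parallel\dots\parallel\pr{\p_n}{P_n}$ with distinct $\p_i$. We write $\N(\rr)$ for the process of $\rr$, which is $\zero$ if $\rr$ is absent.
\end{definition}

A \emph{path} of a process or global type is a finite or infinite sequence of actions or communications read from its root. It is \emph{maximal} if no path properly extends it. We write $P/\zeta$ and $\G_\sigma$ for the subtrees after finite paths. A process \emph{offers} its first actions. The first communications of a global type are its \emph{branches}.

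A network performs $\p\q\lambda$ when $\N(\p)$ offers $\q!\lambda$ and $\N(\q)$ offers $\p?\lambda$, and both processes then move to their continuations. By induction on $\sigma$, the set $L(\N)$ of traces that $\N$ can perform satisfies
\begin{equation}\label{eq:prod}
\sigma\in L(\N)\iff \sigma@\rr\text{ is a path of }\N(\rr)\text{ for every }\rr .
\end{equation}
The set $L(\G)$ of traces of a global type is defined by two inductive rules. The type $\p\to\q:\boxplus_i\lambda_i;\G_i$ performs $\p\q\lambda_i$ and becomes $\G_i$ (Rule \textsc{Ecomm}). If $\alpha$ involves neither $\p$ nor $\q$ and $\G_i\xrightarrow{\alpha}\G_i'$ for all $i$, it also performs $\alpha$ and becomes $\p\to\q:\boxplus_i\lambda_i;\G_i'$ (Rule \textsc{Icomm}). Both transition systems are deterministic.

The \emph{projection} $\G\on\rr$ is defined coinductively. It is $\zero$ if $\rr$ does not occur in $\G$. Otherwise, for $\G=\p\to\q:\boxplus_i\lambda_i;\G_i$, it is $\bigoplus_i\q!\lambda_i;\G_i\on\rr$ if $\rr=\p$, and $\sum_i\p?\lambda_i;\G_i\on\rr$ if $\rr=\q$. For any other $\rr$, all the $\G_i\on\rr$ must be equal, and $\G\on\rr$ is their common value. A type is \emph{bounded} if, in each subtree, the depths of the first occurrences of each participant are bounded. It is \emph{well formed} if it is bounded and all its projections are defined.

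The coinductive preorder $P\le Q$ requires $P$ and $Q$ to be both $\zero$, or both outputs to the same participant with the same messages, or both inputs from the same participant, with $P$ offering at least the messages of $Q$. Corresponding continuations must again be related. A well-formed $\G$ \emph{types} $\N$, written $\vdash\N:\G$, if $\N(\rr)\le\G\on\rr$ for all $\rr$.

\begin{lemma}[Well-formedness on paths]\label{lem:wf}
$\G$ is well formed if and only if there are processes $P_\rr$ such that, for every $\rr$:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item if $\rho$ is a maximal path of $\G$, then $\rho@\rr$ is a maximal path of $P_\rr$;
\item if $\rr$ is the sender or the receiver at the root of $\G_\sigma$, then $P_\rr/(\sigma@\rr)$ offers exactly the projections of the branches of $\G_\sigma$.
\end{enumerate}
In that case $P_\rr=\G\on\rr$.
\end{lemma}
\begin{proof}
If $\G$ is well formed, then $\G_\sigma\on\rr=(\G\on\rr)/(\sigma@\rr)$ by induction on $\sigma$, which gives (P2). Suppose this process is not $\zero$ and a maximal path of $\G_\sigma$ avoids $\rr$. Then $\rr$ occurs in every subtree along that path, so the path is infinite and $\G$ is unbounded. This proves (P1).

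Conversely, by (P1), $\rr$ occurs on every maximal path of $\G_\sigma$ if $P_\rr/(\sigma@\rr)\neq\zero$, and on none otherwise. So $\G$ is bounded, by K\"onig's lemma. With (P2), it also follows that the pairs $(\G_\sigma,P_\rr/(\sigma@\rr))$ satisfy the clauses of projection.
\end{proof}

A well-formed type can therefore be \emph{steered} along any path $\theta$ of $\G\on\rr$. We descend from the root and, at the nodes involving $\rr$, take the branch dictated by $\theta$ until $\theta$ is exhausted. The maximal path $\rho$ obtained satisfies $\theta\sqsubseteq\rho@\rr$.

\begin{definition}[Merge]
$\G$ is \emph{well formed with merge} if there are processes $P_\rr$ that satisfy (P1), and satisfy (P2) whenever $\rr$ is the sender. It then \emph{types $\N$ with merge} if $\N(\rr)\le P_\rr$ for all $\rr$.
\end{definition}
This expresses on trees the coinductive full merging of~\cite{PY}: a participant may receive different messages in different branches of a choice made by others.

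\section{Event Structures and Traces}\label{sec:es}

A PES $(E,\le,\#)$ consists of a countable set of events, a partial order of \emph{causality}, and an irreflexive symmetric \emph{conflict} relation such that $e\cf e'\le e''$ implies $e\cf e''$. Its \emph{configurations} are the finite, downward closed, conflict-free sets.

A FES $(E,\prec,\#)$ has an irreflexive \emph{flow} relation and a symmetric conflict relation, which may relate an event to itself~\cite{BC}. Its configurations are the finite conflict-free sets $X$ on which $\prec$ has no cycle and such that
\[ e'\prec e\in X\ \text{ and }\ e'\notin X\quad\Longrightarrow\quad e'\cf e''\prec e\ \text{ for some }e''\in X . \]

In both cases $\D(S)$ is the set of configurations ordered by inclusion. An event $e\notin X$ is \emph{enabled} at $X$ if $X\cup\{e\}$ is a configuration. Every configuration is reached from $\emptyset$ by such steps. Events are labelled by communications, each step carries the label of its event, and $L(S)$ is the set of traces read along steps from $\emptyset$. We write $\cong$ for isomorphism \emph{preserving labels}. A PES in which every event has finitely many causes is determined up to $\cong$ by its domain~\cite{NPW}.

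Let $\sim$ be the equivalence on traces generated by swapping adjacent communications with disjoint participants. Write $\sigma\preceq\tau$ if $\sigma\rho\sim\tau$ for some $\rho$. As usual~\cite{DR}, a class $[\sigma]$ is viewed as a partial order on the positions of $\sigma$, generated by the pairs $i<j$ that share a participant. The classes below $[\sigma]$ are its downward closed sets.

A \emph{g-event} is a class with a greatest position, and it is labelled by the communication at that position. The g-event $\ev(\sigma)$ consists of the last position of $\sigma$ and its predecessors. Hence
\[ \Ev(\sigma)=\{\ev(\sigma')\mid \epsilon\ne\sigma'\sqsubseteq\sigma\} \]
is the set of g-events below $[\sigma]$. G-events are ordered by $\preceq$. Two of them are in conflict if their projections on some participant are incomparable. The PES $\SG(\G)$ of~\cite{CDG} consists of the $\ev(\sigma)$ for the non-empty finite paths $\sigma$ of $\G$.

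\begin{definition}[Session language]
A \emph{session language} is a non-empty regular language $L$ over finitely many communications, closed under prefixes and under $\sim$, with the following property. If $\sigma\alpha,\sigma\beta\in L$, then either $\alpha$ and $\beta$ have the same sender and the same receiver, or they have disjoint participants and $\sigma\alpha\beta\in L$.
\end{definition}
Each $L(\N)$ is a session language, by~\eqref{eq:prod}. So is each residual $L/\sigma=\{\tau\mid\sigma\tau\in L\}$ of a session language, for $\sigma\in L$. We write $\D(L)$ for the set of classes of $L$ ordered by $\preceq$, the step from $[\sigma]$ to $[\sigma\alpha]$ being labelled $\alpha$. We write $\SL(L)$ for the PES of the g-events $\ev(\sigma)$ with $\epsilon\neq\sigma\in L$.

\begin{lemma}[Joins]\label{lem:join}
Suppose $\sigma@\rr$ and $\tau@\rr$ are comparable for every $\rr$. Then there is $\rho$ such that $\tau\preceq\sigma\rho$ and each $(\sigma\rho)@\rr$ is the longer of $\sigma@\rr$ and $\tau@\rr$. If $\sigma$ and $\tau$ lie in a session language $L$, so does $\sigma\rho$.
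\end{lemma}
\begin{proof}
By induction on $\sigma$. For $\sigma=\epsilon$ take $\rho=\tau$. Let $\sigma=\alpha\sigma'$. If some communication of $\tau$ shares a participant with $\alpha$, the first one equals $\alpha$, by comparability. Then $\tau\sim\alpha\tau'$, and we apply the induction hypothesis to $\sigma'$, $\tau'$ and $L/\alpha$. Otherwise $\tau\alpha\sim\alpha\tau$, and this trace is in $L$ by repeated use of the defining property. We then apply the hypothesis to $\sigma'$, $\tau$ and $L/\alpha$.
\end{proof}
Comparing lengths, we obtain in particular
\begin{equation}\label{eq:pref}
\sigma\preceq\tau\iff\sigma@\rr\sqsubseteq\tau@\rr\text{ for every }\rr .
\end{equation}

\begin{proposition}\label{prop:dom}
For a session language $L$, the map $[\sigma]\mapsto\Ev(\sigma)$ gives $\D(L)\cong\D(\SL(L))$.
\end{proposition}
\begin{proof}
Each $\Ev(\sigma)$ is a configuration, and $\sigma@\rr$ is the longest projection on $\rr$ of its elements. So the map is an order embedding, by~\eqref{eq:pref}. Given a configuration $X$, Lemma~\ref{lem:join} yields $\sigma\in L$ such that each $\sigma@\rr$ is the longest projection on $\rr$ of an element of $X$. Then $X\subseteq\Ev(\sigma)$. A position of $\sigma$ involving $\rr$ belongs to any $\gamma\in X$ with $\gamma@\rr=\sigma@\rr$, so its g-event is below $\gamma$. Hence $X=\Ev(\sigma)$.
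\end{proof}

\section{Event Structure Semantics of Networks}\label{sec:net}

In this section we recall the FES of~\cite{CDG}, show how it can admit configurations that no execution produces, and remove the defect.

A \emph{located event} $\lc\rr\eta$ pairs a participant with a non-empty finite sequence of its actions, called a \emph{history}. For a trace, or a sequence $\eta$ of actions of $\p$ or of $\q$, we write $\eta|_{\p\q}$ for the sequence of communications between $\p$ and $\q$, in either direction, that it records.

\begin{definition}[Network events~\cite{CDG}]
An \emph{n-event} is a set $\{\lc\p\eta,\lc\q\xi\}$ such that $\eta|_{\p\q}=\xi|_{\p\q}$, the last action of $\eta$ addresses $\q$, and the last action of $\xi$ addresses $\p$. Its label is the last communication of $\eta|_{\p\q}$. We put $\nu\prec\nu'$ if $\lc\rr\eta\in\nu$ and $\lc\rr{\eta'}\in\nu'$ with $\eta$ a proper prefix of $\eta'$. We put $\nu\cf\nu'$ if
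\begin{enumerate}[label=(\alph*)]
\item $\lc\rr\eta\in\nu$ and $\lc\rr{\eta'}\in\nu'$ with $\eta,\eta'$ incomparable, or
\item $\lc\p\eta\in\nu$ and $\lc\q\xi\in\nu'$ with $\p\ne\q$, where $\eta|_{\p\q}$ and $\xi|_{\p\q}$ have equal length but differ.
\end{enumerate}
$\DE(\N)$ is the set of n-events whose histories are paths of the corresponding processes of $\N$.
\end{definition}

Two distinct n-events that share a located event are in conflict. Indeed, their other histories record the same communications with the shared participant and both end with the last of these, so they are incomparable. We call this fact \emph{sharing}.

A \emph{causal set} of $\nu$ is a minimal set $Y$ of n-events such that $Y\cup\{\nu\}$ is conflict-free and every non-empty proper prefix of a located event of $\nu$ occurs in $Y$. The \emph{narrowing} $\NE(\N)$ is the largest subset of $\DE(\N)$ that contains a causal set of each of its elements. The FES $\SN(\N)$ of~\cite{CDG} is $\NE(\N)$ with the above relations.

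For $\sigma=\alpha_1\cdots\alpha_n\in L(\N)$, let $\Nec(\sigma)=\{\nu_1,\dots,\nu_n\}$, where $\nu_i$ consists of the located events $\lc\rr{(\alpha_1\cdots\alpha_i)@\rr}$ for the two participants $\rr$ of $\alpha_i$. One expects these sets to be the only configurations, but they need not be.

\begin{example}\label{ex:merge}
The network
\[
\pr\rr{\s!a;\p!a;\q!a\oplus\s!b;\p!a;\q!b}\parallel\pr\s{\rr?a+\rr?b}\parallel\pr\p{\rr?a;\q!a}\parallel\pr\q{\rr?a;\p?a+\rr?b;\p?a}
\]
is typable with merge, and each of its eight n-events occurs in an execution. Let $\nu=\{\lc\p{\rr?a\cdot\q!a},\ \lc\q{\rr?b\cdot\p?a}\}$ and $X=\Nec(\rr\s a\cdot\rr\p a)\cup\{\nu\}$. The set $X$ is conflict-free. The two causes of $\nu$ outside $X$ lie in the $b$-branch of $\rr$. Both are in conflict with the event of $X$ labelled $\rr\p a$, which flows to $\nu$. So $X$ is a configuration of $\SN(\N)$, although $\q$ has received nothing from $\rr$. This contradicts Lemma~5.23 and Theorem~8.8 of~\cite{CDG}, which are stated for all networks.
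\end{example}

The cause that $\nu$ lacks at $\q$ has been excused by a cause at $\p$. We prevent this with self-conflicting events, a device used in~\cite{BC} to interpret restriction in CCS.

\begin{definition}[Guarded FES of a network]
The events of $\SH(\N)$ are those of $\DE(\N)$, with the above relations, together with a \emph{guard} $\langle\lc\rr\eta\rangle$ for each non-empty finite path $\eta$ of each $\N(\rr)$. This guard is in conflict with itself and with the n-events containing $\lc\rr\eta$. It flows to the n-events containing some $\lc\rr{\eta'}$ with $\eta$ a proper prefix of $\eta'$.
\end{definition}
Guards belong to no configuration, and no narrowing is needed.

\begin{theorem}[Adequacy]\label{th:adeq}
For every network $\N$, the map $[\sigma]\mapsto\Nec(\sigma)$ gives $\D(L(\N))\cong\D(\SH(\N))$. Moreover, each $\Nec(\sigma)$ is a configuration of $\SN(\N)$.
\end{theorem}
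\begin{proof}
Let $\sigma\in L(\N)$. The histories of $\rr$ in $\Nec(\sigma)$ are the non-empty prefixes of $\sigma@\rr$, and what they record between $\p$ and $\q$ is a prefix of $\sigma|_{\p\q}$. So $\Nec(\sigma)$ is conflict-free, and it contains a causal set of each of its events, whence $\Nec(\sigma)\subseteq\NE(\N)$. Also $\nu_i\prec\nu_j$ implies $i<j$. If an n-event or guard $e$ flows to $\nu_j$ through $\lc\rr\eta$, then $\lc\rr\eta\in\nu_i$ for some $\nu_i\prec\nu_j$. Either $e=\nu_i$, or $e\cf\nu_i$ by sharing or by the definition of guards. Thus $\Nec(\sigma)$ is a configuration of both structures.

Conversely, let $X$ be a configuration of $\SH(\N)$. The histories of $\rr$ in $X$ are pairwise comparable by~(a), and each lies in only one event, by sharing. They are closed under non-empty prefixes, since the guard of a proper prefix must be in conflict with an event of $X$. Enumerate $X$ compatibly with $\prec$, and let $\sigma$ be the sequence of labels. The $k$-th event involving $\rr$ then contains the history of length $k$, which must consist of the first $k$ actions of $\sigma@\rr$. Hence $\sigma\in L(\N)$ by~\eqref{eq:prod}, and $X=\Nec(\sigma)$.

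Finally, $\Nec$ is invariant under swaps and grows when the trace is extended, while $\Nec(\sigma)\subseteq\Nec(\tau)$ implies $\sigma\preceq\tau$ by~\eqref{eq:pref}.
\end{proof}

\section{Equivalence of the Two Semantics for All Networks}\label{sec:iso}

We now describe the global types that have a given language, and deduce the isomorphism.

\begin{definition}[Fair schedule]
$\G$ is a \emph{fair schedule} of a session language $L$ if, for every finite path $\sigma$ of $\G$:
\begin{enumerate}[label=(F\arabic*)]
\item $\sigma\in L$, and if $\G_\sigma$ is a choice from $\p$ to $\q$, its branches are all the $\p\q\lambda\in L/\sigma$;
\item if $\alpha\in L/\sigma$, then every maximal path of $\G_\sigma$ involves a participant of $\alpha$.
\end{enumerate}
\end{definition}
Both conditions can be decided on the finite graph of pairs $(\G_\sigma,L/\sigma)$.

\begin{lemma}[Schedules]\label{lem:sched}
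Let $L$ be a session language.
\begin{enumerate}
\item $L$ has a fair schedule.
\item $L(\G)=L$ if and only if $\G$ is a fair schedule of $L$.
\item If $\G$ types $\N$, with or without merge, then $L(\G)=L(\N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use a round robin, as in~\cite{PY}. Number the sender--receiver pairs cyclically. For a residual $M$ of $L$ and an index $k$, put $\G(M,k)=\End$ if $M=\{\epsilon\}$. Otherwise let $j$ be the first index from $k$ onwards whose pair $(\p,\q)$ has a communication in $M$, and put
\[ \G(M,k)=\p\to\q:\boxplus_{\p\q\lambda\in M}\ \lambda;\G(M/\p\q\lambda,\,j+1). \]
These are finitely many equations, and $\G(L,0)$ satisfies (F1). A communication remains available as long as its participants do not act, so the index cannot skip its pair. This gives (F2).

(2) If $L(\G)=L$, then $L(\G_\sigma)=L/\sigma$ for each path $\sigma$, by determinism. Only \textsc{Ecomm} gives transitions involving the participants at the root, which yields (F1). A derivation of $\G_\sigma\xrightarrow\alpha\G'$ is finite and explores all branches, which yields (F2).

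Conversely, let $\G$ be a fair schedule of $L$. If $\G$ performs $\alpha$, then $\alpha\in L$ by induction on the derivation: in the case \textsc{Icomm} we have $\beta\alpha\in L$ and $\beta\alpha\sim\alpha\beta$ for a branch $\beta$. It remains to show that, for $\alpha\in L$, we have $\G\xrightarrow\alpha\G'$ with $\G'$ a fair schedule of $L/\alpha$. By (F2) and K\"onig's lemma, a participant of $\alpha$ appears within bounded depth on all maximal paths. We use induction on the least bound.

If the root shares a participant with $\alpha$, then it has the same sender and receiver, so $\alpha$ is a branch and \textsc{Ecomm} applies. Otherwise $\alpha\in L/\beta_i$ for all the branches $\beta_i$. By induction $\G_i\xrightarrow\alpha\G_i'$, where $\G'_i$ is a fair schedule of $L/\beta_i\alpha=L/\alpha\beta_i$. Rule \textsc{Icomm} gives $\G'$, and only its root needs checking. Condition (F1) holds there because $L$ and $L/\alpha$ contain the same communications between the participants at the root. Condition (F2) holds because a communication in $L/\alpha$ either involves one of these participants or lies in every $L/\alpha\beta_i$.

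(3) Every path of $P_\rr$ is a path of $\N(\rr)$, and $\le$ is preserved along it. So the paths of $\G$ lie in $L(\N)$, and the sender at each node offers exactly the branches, by (P2). This is (F1). If $\N$ can perform $\alpha$ after the path $\sigma$, the process of its sender is not $\zero$, and (P1) gives (F2).
\end{proof}

\begin{lemma}\label{lem:events}
For every $\G$, the events of $\SG(\G)$ are the $\ev(\sigma)$ with $\epsilon\ne\sigma\in L(\G)$.
\end{lemma}
\begin{proof}
Finite paths belong to $L(\G)$, by \textsc{Ecomm}. For the converse, we claim that if $\G\xrightarrow\alpha\G'$ and $\tau$ is a finite path of $\G'$, then $\alpha\tau\preceq\tau'$ for some path $\tau'$ of $\G$. For \textsc{Ecomm} take $\tau'=\alpha\tau$. For \textsc{Icomm} we may lengthen $\tau$ to have the form $\beta_i\tau_0$. Induction on the derivation gives $\alpha\tau_0\preceq\tau_0'$ for a path $\tau'_0$ of $\G_i$, and $\alpha\beta_i\tau_0\sim\beta_i\alpha\tau_0\preceq\beta_i\tau_0'$. By the claim, each $\sigma\in L(\G)$ is below some path $\tau$ of $\G$, and then $\ev(\sigma)\in\Ev(\tau)$.
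\end{proof}

\begin{theorem}[Isomorphism]\label{th:iso}
Let $\N$ be any network.
\begin{enumerate}
\item One can construct a global type $\G$ with $L(\G)=L(\N)$.
\item If $L(\G)=L(\N)$, then $\D(\SH(\N))\cong\D(\SG(\G))$. In particular this holds if $\G$ types $\N$, with or without merge.
\item Conversely, suppose $L(\G)$ is a session language, as it is when $\G$ is well formed. If $\D(\SH(\N))\cong\D(\SG(\G))$, then $L(\G)=L(\N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Lemma~\ref{lem:sched}. Whenever $L(\G)$ is a session language, Lemma~\ref{lem:events} gives $\SG(\G)=\SL(L(\G))$, whose domain is $\D(L(\G))$ by Proposition~\ref{prop:dom}. The domain of $\SH(\N)$ is $\D(L(\N))$ by Theorem~\ref{th:adeq}. Parts (2) and (3) follow, since $\D(L)$ determines $L$. A well-formed type has a session language because it types the network of its projections.
\end{proof}

Part (3) needs its hypothesis. As noted in~\cite{CG}, the type $\p\to\q:(a\boxplus b;\rr\to\s:c)$ has the same PES as the type in which both branches continue with $\rr\to\s:c$.

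\section{Event Structures of Well-formed Global Types}\label{sec:char}

We first axiomatise the PESs of session languages, and then single out those of well-formed types.

\subsection{Session Structures}

A conflict $e\cf e'$ is \emph{minimal} if no strict cause of either event is in conflict with the other. When events have finitely many causes, every conflict is inherited from a minimal one.

\begin{definition}[Session structure]
A PES $S$ labelled by communications is a \emph{session structure} if:
\begin{enumerate}[label=(S\arabic*)]
\item each event has finitely many causes, and shares a participant with each immediate cause;
\item events that share a participant are causally ordered or in conflict;
\item events in minimal conflict have the same sender, the same receiver, and different messages;
\item $L(S)$ is a regular language over finitely many communications.
\end{enumerate}
We write $\cell(e)$ for the set of events with the same strict causes, sender and receiver as $e$.
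\end{definition}

\begin{lemma}\label{lem:cells}
Let $S$ be a session structure.
\begin{enumerate}
\item Distinct events are in minimal conflict exactly when they lie in the same cell. Cells are finite.
\item If $e$ is enabled at $X$, the events enabled at $X$ that share a participant with $e$ form $\cell(e)$.
\item $L(S)$ is a session language and $S\cong\SL(L(S))$.
\end{enumerate}
Conversely, $\SL(L)$ is a session structure for every session language $L$.
\end{lemma}
\begin{proof}
(1) Distinct events of a cell are unordered, so they are in conflict by (S2), and the conflict is minimal. Their messages differ, so the cell is finite. Now let $e\cf e'$ be minimal. An immediate cause of $e$ shares a participant with $e'$, by (S1) and (S3). It is neither in conflict with $e'$ nor above $e'$, so it is strictly below $e'$. By symmetry the strict causes coincide.

(2) Two events enabled at $X$ are unordered, and any conflict between them is minimal. So they lie in one cell if they share a participant. Conversely, let $e'\in\cell(e)$. No event of this cell is in $X$. The strict causes of $e'$ are in $X$, so a conflict of $e'$ with $X$ would be inherited from a minimal conflict between $e'$ itself and an event of $X$. This is impossible by (1).

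(3) By (1) and (2), events enabled together have distinct labels, and they either lie in one cell or have disjoint participants and no conflict. Thus each $\sigma\in L(S)$ determines its sequence of events. By (S1), consecutive events with disjoint participants are unordered and can be swapped. So $L(S)$ is a session language. Two enumerations of a configuration differ by swaps of unordered events, which have disjoint participants by (S2). Hence $\D(S)\cong\D(L(S))$, and Proposition~\ref{prop:dom} applies.

In $\SL(L)$, (S1) holds by the definition of the order on positions. Events not in conflict are positions of one trace, by Proposition~\ref{prop:dom}, which gives (S2). Events in minimal conflict are both enabled at the union $\Ev(\sigma)$ of their strict causes. They are therefore $\ev(\sigma\alpha)$ and $\ev(\sigma\beta)$ with $\alpha\ne\beta$. Disjoint participants would put both in $\Ev(\sigma\alpha\beta)$, so (S3) holds. Finally $L(\SL(L))=L$.
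\end{proof}

\subsection{The Characterisation}

Let $e$ be an event involving $\rr$ in a session structure. The events $f\le e$ involving $\rr$ form a chain, and their actions form the \emph{$\rr$-history} of $e$. Let $E_\rr(\eta)$ be the set of events with $\rr$-history $\eta$. We say that $\lc\rr\eta$ \emph{occurs} if this set is non-empty. Distinct events whose $\rr$-histories have equal length are in conflict, by (S2).

We treat the two notions of well-formedness together. In the \emph{plain case}, $\rr$ \emph{controls} all the events in which it takes part. In the \emph{merge case}, it controls those in which it is the sender. We speak in the same way of controlled actions. Put
\[
w_\rr(e)=\prod_{\substack{f\le e\\ \rr\text{ does not control }f}}\frac1{|\cell(f)|},
\qquad W_\rr(\eta)=\sum_{e\in E_\rr(\eta)}w_\rr(e),\qquad W_\rr(\epsilon)=1 .
\]

\begin{theorem}[Characterisation]\label{th:char}
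Let $S$ be a PES labelled by communications.
\begin{enumerate}
\item $S\cong\SG(\G)$ for some well-formed $\G$ if and only if $S$ is a session structure, all the sets $E_\rr(\eta)$ are finite and, with the plain weights,
\[ W_\rr(\eta)=1\qquad\text{whenever $\lc\rr\eta$ occurs.} \]
\item $S\cong\SG(\G)$ for some $\G$ well formed with merge if and only if $S$ is a session structure, all the sets $E_\rr(\eta)$ are finite and, with the merge weights,
\[ W_\rr(\zeta\cdot\q!\lambda)=W_\rr(\zeta)\qquad\text{and}\qquad\textstyle\sum_\mu W_\rr(\zeta\cdot\q?\mu)=W_\rr(\zeta) \]
whenever $\lc\rr{\zeta\cdot\q!\lambda}$ occurs, respectively whenever some $\lc\rr{\zeta\cdot\q?\lambda}$ occurs.
\end{enumerate}
In either case, every $\G$ with $L(\G)=L(S)$ is then such a type.
\end{theorem}

The equation in (1) has the form of Kraft's equality for complete prefix codes. For a finite PES, all the conditions can be checked in time polynomial in the number of events.

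For the proof, suppose $\lc\rr{\zeta\pi}$ occurs. Let $H(\zeta\pi)=\{\zeta\pi\}$ if $\pi$ is controlled. Otherwise $\pi$ is an input $\q?\lambda$, and we let $H(\zeta\pi)$ be the set of occurring histories $\zeta\cdot\q?\mu$. In both cases the equations of the theorem are equivalent to
\begin{equation}\label{eq:bal}
\sum_{\eta\in H(\zeta\pi)}W_\rr(\eta)=W_\rr(\zeta)\qquad\text{whenever $\lc\rr{\zeta\pi}$ occurs.}
\end{equation}

A \emph{selector} $s$ picks one event in each cell. Let $X_s$ be the set of events $e$ such that $s$ picks every $f\le e$. This set is downward closed, and it is conflict-free by Lemma~\ref{lem:cells}(1). An event is \emph{prescribed} by $\lc\rr\eta$ if $\rr$ controls it and its $\rr$-history is a prefix of $\eta$. A cell contains at most one such event. A selector \emph{follows} $\lc\rr\eta$ if it picks all of them. We shall use the following observation.
\begin{itemize}
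\item[$(*)$] Let $Y$ be downward closed and conflict-free. If no cell contains both an event of $Y$ and a different prescribed event, then $Y\subseteq X_s$ for some $s$ following $\lc\rr\eta$. This is the case when all the $\rr$-histories in $Y$ are prefixes of $\eta$.
\end{itemize}

\begin{lemma}[Selectors]\label{lem:sel}
In a session structure, the finiteness of all the $E_\rr(\eta)$ together with~\eqref{eq:bal} is equivalent to the following property.
\begin{itemize}
\item[$(\dagger)$] Let $\lc\rr{\zeta\pi}$ occur and let $s$ follow it. If $\zeta=\epsilon$ or $X_s$ meets $E_\rr(\zeta)$, then $X_s$ contains an event with $\rr$-history in $H(\zeta\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\lc\rr{\zeta\pi}$, and let $\Omega$ be the set of selectors that follow it. This is the product of the cells with no prescribed event. We give it the product topology, which is compact, and the uniform product measure.

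Let $e$ have $\rr$-history $\zeta$ or an $\rr$-history in $H(\zeta\pi)$. The events $f\le e$ controlled by $\rr$ are prescribed. The others lie in distinct cells with no prescribed event. Hence $\Omega_e=\{s\in\Omega\mid e\in X_s\}$ is a non-empty set depending on finitely many cells, of measure $w_\rr(e)$. Distinct events with histories of equal length give disjoint sets.

Let $A$ be the union of the $\Omega_e$ for $e\in E_\rr(\zeta)$, with $A=\Omega$ if $\zeta=\epsilon$. Let $B$ be the union of the $\Omega_e$ for the events with history in $H(\zeta\pi)$. Then $B\subseteq A$, and $(\dagger)$ says that $B=A$. If both unions are finite, they depend on finitely many cells, so they are equal exactly when their measures agree. This is~\eqref{eq:bal}.

It remains to derive finiteness from $(\dagger)$, by induction on the length of the history. If $\zeta=\epsilon$ or $E_\rr(\zeta)$ is finite, then $A$ is compact. It is partitioned by the non-empty open sets that make up $B$, so these are finitely many.
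\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
\emph{Necessity.} Let $\G$ be well formed, with or without merge, with processes $P_\rr$. By Lemma~\ref{lem:sched}, $\G$ is a fair schedule of the language $L$ of the network of the $P_\rr$. By Lemmas~\ref{lem:events} and~\ref{lem:cells}, $\SG(\G)=\SL(L)$ is a session structure. Its histories are paths of the $P_\rr$. We prove $(\dagger)$.

By (F1) and Lemma~\ref{lem:cells}(2), the branches of $\G_\sigma$ correspond to the events of one cell enabled at $\Ev(\sigma)$. Descend from the root, always taking the event picked by $s$. We obtain a maximal path $\rho$ whose events lie in $X_s$. As $X_s$ is conflict-free, $\rho@\rr$ is comparable with $\zeta$. By (P1) it is a maximal path of $P_\rr$. Since $\zeta\pi$ is a path of $P_\rr$, it follows that $\zeta\pi'\sqsubseteq\rho@\rr$ for some $\pi'$ with the same partner and direction as $\pi$. If $\pi$ is not controlled, then $\zeta\pi'\in H(\zeta\pi)$. If it is controlled, then by (P2) the node where $\pi'$ is taken has a branch with action $\pi$. This branch is prescribed, so $\pi'=\pi$.

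\emph{Sufficiency.} By Lemma~\ref{lem:cells} we may assume that $S=\SL(L)$ with $L=L(S)$, and by Lemma~\ref{lem:sel} that $(\dagger)$ holds. Let $\G$ be any type with $L(\G)=L$. Such a type exists and is a fair schedule of $L$ by Lemma~\ref{lem:sched}, and $\SG(\G)=S$ by Lemma~\ref{lem:events}. We construct processes satisfying (P1) and (P2).

Suppose $e$ has $\rr$-history $\zeta\pi'$, and $\lc\rr{\zeta\pi}$ occurs. We claim that
\begin{equation}\label{eq:unif}
\cell(e)\text{ meets }E_\rr(\zeta\pi),\qquad\text{or}\qquad\zeta\pi'\in H(\zeta\pi).
\end{equation}
If the first alternative fails, $\cell(e)$ has no event prescribed by $\lc\rr{\zeta\pi}$. By $(*)$, some $s$ following $\lc\rr{\zeta\pi}$ has $e\in X_s$. By $(\dagger)$, $X_s$ contains an event with history in $H(\zeta\pi)$. That event is not in conflict with $e$ and has a history of the same length, so it is $e$. This proves~\eqref{eq:unif}.

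In both alternatives, $\pi$ and $\pi'$ have the same partner and direction. So the occurring histories of $\rr$ are the non-empty finite paths of a process $P_\rr$. This process is regular because $\{\sigma@\rr\mid\sigma\in L\}$ is a regular language. If $\pi$ is controlled, the second alternative implies the first. Hence a cell controlled by $\rr$ contains all the actions that $P_\rr$ offers at that point. As the branches at each node of $\G$ form a cell, (P2) holds at the nodes controlled by $\rr$.

For (P1), let $\rho$ be a maximal path of $\G$, and let $Y$ be the union of the $\Ev(\sigma)$ over its finite prefixes. Suppose that $\zeta=\rho@\rr$ is finite and that some $\lc\rr{\zeta\pi}$ occurs. By $(*)$ and $(\dagger)$, there is a selector $s$ with $Y\subsetneq X_s$. Take a minimal $e\in X_s\setminus Y$. Its strict causes lie in $\Ev(\sigma)$ for some finite $\sigma\sqsubseteq\rho$, so $e$ is enabled there. By (F2), some $f\in Y\setminus\Ev(\sigma)$ shares a participant with $e$. Both events are in $X_s$, so they are ordered, by (S2). But $f<e$ would give $f\in\Ev(\sigma)$, and $e\le f$ would give $e\in Y$. This contradiction proves (P1). In the plain case, Lemma~\ref{lem:wf} concludes the proof.
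\end{proof}

\begin{example}
For $\p\to\q:(a;\q\to\rr:a\boxplus b;\q\to\rr:b)$ we have $W_\rr(\q?a)=W_\rr(\q?b)=\frac12$. This PES satisfies (2) but not (1). For $\G=\p\to\q:(a;\G\boxplus b;\q\to\rr:c)$ all the equations in (1) hold, with $W_\rr(\q?c)=\frac12+\frac14+\cdots$. However, $E_\rr(\q?c)$ is infinite, reflecting the unboundedness of $\G$.
\end{example}

Castellani and Giannini~\cite{CG} call a PES \emph{semantically projectable} under the following condition. If $e_1,e_2$ are distinct events of a cell, and $e_1'\ge e_1$ involves a participant $\rr$ not involved in $e_1$, then some $e_2'\ge e_2$ has the same $\rr$-history as $e_1'$. The condition conjectured in~\cite[Section~9]{CDG} asks, in terms of flow, only that both alternatives lead to an event of $\rr$. Neither suffices, even for finite networks.

\begin{example}\label{ex:hidden}
Each of $\p_0,\p_1,\p_2$ first sends a bit $x_i$ of its choice to a separate participant $\s_i$. Next, a message travels from $\p_0$ through $\p_1$ and $\p_2$ back to $\p_0$. Finally, each $\p_i$ sends to $\p_{i+1}$ and receives from $\p_{i-1}$ (indices modulo $3$), in this order if $x_i=0$ and in the opposite order otherwise. The last phase is blocked if $x_0=x_1=x_2$, and completes otherwise. All its events lie above all three choices.

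By Theorem~\ref{th:iso}, this network has the domain of a global type, which is finite and hence bounded. Its PES is semantically projectable. Indeed, the second phase does not depend on the bits. To reproduce a history of $\p_j$ in the last phase after changing $x_i$, where $i\neq j$, keep $x_j$ and choose the remaining bit different from $x_j$. The condition of~\cite{CDG} holds too, since either value of $x_i$ leads to events of every $\p_j$ and of no other $\s_j$.

Yet the first action of $\p_0$ in the last phase, after $x_0=0$, belongs to three events of weight $\frac14$. So $W_{\p_0}=\frac34$ for this history, and no well-formed type has this PES.
\end{example}

We can now give a converse to the isomorphism for typed networks. Let $\N^\circ(\rr)$ be the subtree of $\N(\rr)$ formed by the histories that occur in configurations of $\SH(\N)$. Call $\N$ \emph{clean} if $\N(\rr)\le\N^\circ(\rr)$ for all $\rr$. Some such condition is unavoidable, since $\pr\p{\q!\lambda}$ and $\pr\p\zero$ have the same configurations.

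\begin{corollary}[Typability]
For well-formed $\G$, we have $\vdash\N:\G$ if and only if $\N$ is clean and $\D(\SH(\N))\cong\D(\SG(\G))$. A network is typable if and only if it is clean and the PES $\SL(L(\N))$, which has the domain of $\SH(\N)$, satisfies the conditions of Theorem~\ref{th:char}(1).
\end{corollary}
\begin{proof}
Suppose $\G$ is well formed and $L(\N)=L(\G)$. Traces of $\G$ project to paths of $\G\on\rr$, and steering produces every such finite path. So $\N^\circ(\rr)=\G\on\rr$, and $\vdash\N:\G$ just says that $\N$ is clean. Both claims now follow from Theorems~\ref{th:iso} and~\ref{th:char}.
\end{proof}

\section{The Narrowed Semantics}\label{sec:narrow}

The network of Example~\ref{ex:merge} is not typable in the system of~\cite{CDG}, so it leaves the main theorem of that paper intact. However, typing permits inputs that are never used, and these can support each other in a cycle that survives narrowing.

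\begin{theorem}[Failure for four participants]\label{th:counter}
There are a finite well-formed $\G$ with four participants and a finite network with $\vdash\N:\G$ such that $\SN(\N)$ has more configurations than $\SG(\G)$. The two domains are therefore not isomorphic, even as unlabelled posets.
\end{theorem}
\begin{proof}
Indices are taken modulo $4$. In a first phase, for $i=0,1,2,3$ in this order, $\p_i$ sends a bit $x_i$ of its choice to $\p_{i+1}$. Let $h_i(x)$ be the resulting history of $\p_i$. It depends only on $x_{i-1}$ and $x_i$. In particular $h_0(x)=\p_1!x_0\cdot\p_3?x_3$.

For $i=1,2,3$, call $\p_i$ \emph{patient} in $x$ if $x_{i-1}=x_i$. Call $\p_0$ patient if $x_3\ne x_0$. In the second phase, a patient $\p_i$ performs $\p_{i+1}?a;\p_{i-1}!a$, and any other $\p_i$ performs $\p_{i-1}!a;\p_{i+1}?a$. By parity, each $x$ has both patient and impatient participants. So the four communications of this phase can be put in an order that respects all four local orders. Let $\G$ consist of the four nested choices followed, for each $x$, by such an order. The behaviour of $\p_i$ depends only on its own two bits, so $\G$ is well formed by Lemma~\ref{lem:wf}.

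Let $\N$ be the network of the projections of $\G$, with each patient continuation replaced by
\[ \p_{i+1}?a;\p_{i-1}!a\ +\ \p_{i+1}?b;\p_{i-1}!b . \]
Only inputs have been added, so $\vdash\N:\G$. No execution transmits $b$.

Let $C(x)$ be the set of the four n-events of the first phase. When $\p_i$ and $\p_{i+1}$ are both patient in $x$, the set $\DE(\N)$ contains
\[ d_i(x)=\{\lc{\p_i}{h_i(x)\cdot\p_{i+1}?b},\ \ \lc{\p_{i+1}}{h_{i+1}(x)\cdot\p_{i+2}?b\cdot\p_i!b}\}. \]
For fixed $x$, the set $C(x)$ together with the $d_i(x)$ that are defined is conflict-free. Indeed, its histories of $\p_j$ are prefixes of $h_j(x)\cdot\p_{j+1}?b\cdot\p_{j-1}!b$. Between $\p_j$ and $\p_{j+1}$ they record prefixes of $\p_j\p_{j+1}x_j\cdot\p_{j+1}\p_jb$, and between non-adjacent participants they record nothing.

The event $d_i(x)$ does not depend on $x_{i+2}$, so we may choose this bit to make $\p_{i+2}$ patient. Then $C(x)\cup\{d_{i+1}(x)\}$ contains a causal set of $d_i(x)$. Thus the union of all the $C(x)$ and all the $d_i(x)$ contains a causal set of each of its elements, and is included in $\NE(\N)$.

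Now take $x=(0,0,0,0)$, where only $\p_0$ is impatient, and let $X=C(x)\cup\{d_2(x)\}$. This set is conflict-free and acyclic, and $C(x)$ is a configuration. Let $\nu\prec d_2(x)$ with $\nu\notin X$. There are two cases.
\begin{itemize}
\item $\nu$ contains a prefix of $\lc{\p_2}{h_2(x)}$ or of $\lc{\p_3}{h_3(x)}$. By sharing, $\nu$ is in conflict with the event of $C(x)$ containing that prefix, and this event flows to $d_2(x)$.
\item $\nu$ contains $\lc{\p_3}{h_3(x)\cdot\p_0?b}$. Its history of $\p_0$ has received the bit $0$ and ends with $\p_3!b$, so it is patient and starts with $\p_1!1$. Hence $\nu$ is in conflict with $\{\lc{\p_3}{h_3(x)},\ \lc{\p_0}{\p_1!0\cdot\p_3?0}\}\in C(x)$, which flows to $d_2(x)$.
\end{itemize}
So $X$ is a configuration of $\SN(\N)$, and it contains a communication of $b$. By Theorems~\ref{th:adeq} and~\ref{th:iso}, $\SN(\N)$ also has all the configurations $\Nec(\sigma)$, which are as many as those of $\SG(\G)$.
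\end{proof}

Both the added inputs and the fourth participant are needed. The proof rests on the fact that, without merge, the communications between two participants do not depend on the other choices.

\begin{lemma}[Channels]\label{lem:chan}
Let $\G$ be well formed. Let $\theta$ be a finite or infinite path of $\G\on\p$ and $\xi$ a finite path of $\G\on\q$, with $\theta|_{\p\q}\cdot\alpha\sqsubseteq\xi|_{\p\q}$. Then $\theta$ is not maximal. If the actions offered after $\theta$ address $\q$, they include $\alpha@\p$.
\end{lemma}
\begin{proof}
Steer $\G$ along $\theta$ and $\xi$ simultaneously. If both dictate a branch at a node, they dictate the same entry of $\xi|_{\p\q}$. We obtain a maximal path $\rho$ with $\theta\sqsubseteq\rho@\p$ and $\xi\sqsubseteq\rho@\q$. So $\rho@\p$ properly extends $\theta$, and its next action addressing $\q$ is $\alpha@\p$.
\end{proof}

\begin{theorem}[Validity of the narrowed semantics]\label{th:range}
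Let $\vdash\N:\G$. Suppose that $\N(\rr)=\G\on\rr$ for all $\rr$, or that $\G$ has at most three participants. Then $\SN(\N)$ and $\SH(\N)$ have the same configurations, and so $\D(\SN(\N))\cong\D(\SG(\G))$.
\end{theorem}
\begin{proof}
Call $\lc\rr\eta$ \emph{live} if $\eta$ is a path of $\G\on\rr$, and \emph{dead} otherwise.

\emph{Step 1: the claim holds if all the located events in $\NE(\N)$ are live.} This covers the case of exact projections. By Theorem~\ref{th:adeq}, it suffices to show that if $\nu$ is enabled at $\Nec(\sigma)$ in $\SN(\N)$, then $\Nec(\sigma)\cup\{\nu\}=\Nec(\sigma\alpha)$ for some $\sigma\alpha\in L(\N)$. Let $\lc\rr\eta\in\nu$. The history $\eta$ is comparable with $\sigma@\rr$, and by sharing it is not a prefix of it. So $\eta'=(\sigma@\rr)\pi\sqsubseteq\eta$ for some $\pi$.

Being live, $\lc\rr{\eta'}$ occurs in $\SG(\G)$. By $(*)$ and $(\dagger)$ in the plain case, some configuration of $\SG(\G)$ contains $\Ev(\sigma)$ and an event with $\rr$-history $\eta'$. Hence $\lc\rr{\eta'}$ belongs to some $\nu'\in\Nec(\sigma\tau)\setminus\Nec(\sigma)$ with $\sigma\tau\in L(\N)$. If $\eta'\neq\eta$, then $\nu'$ is a missing cause of $\nu$ in conflict with no event of $\Nec(\sigma)$, which is impossible. So both histories of $\nu$ extend those of $\sigma$ by one action, and~\eqref{eq:prod} concludes.

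\emph{Step 2: a dead event gives an infinite chain.} The located events in $\NE(\N)$ are closed under non-empty prefixes. Take a dead one with no dead proper prefix. Since $\N(\p)\le\G\on\p$, it has the form $\lc\p{\zeta\cdot\q?\lambda}$, where $(\G\on\p)/\zeta$ is an input from $\q$. Let $\lc\q\xi$ be its partner in an event of $\NE(\N)$. If $\xi$ were live, Lemma~\ref{lem:chan} would make $\zeta\cdot\q?\lambda$ live.

So $\xi$ has a shortest dead prefix $\zeta'\cdot\rr?\mu$. It is a proper prefix, because $\xi$ ends with an output. Hence $(\zeta'\cdot\rr?\mu)|_{\p\q}\sqsubseteq\zeta|_{\p\q}$. If $\rr=\p$, Lemma~\ref{lem:chan} with the roles exchanged would make this prefix live. So $\rr\neq\p$.

Iterating, we obtain participants $\p_i$ and paths $\zeta_i$ of $\G\on\p_i$, for all $i\ge0$. Writing $c_i$ for the \emph{channel} $\{\p_i,\p_{i+1}\}$, they satisfy
\[ (\G\on\p_i)/\zeta_i\text{ is an input from }\p_{i+1},\qquad \p_{i+2}\ne\p_i,\qquad \zeta_{i+1}|_{c_i}\sqsubseteq\zeta_i|_{c_i}. \]
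With at most two participants this is already absurd.

\emph{Step 3: three participants admit no such chain.} Here the $c_i$ run cyclically through the three channels. A path of $\G$ \emph{passes} $(c,u)$ when it makes a communication on the channel $c$ after exactly the communications $u$ on $c$. Call $(c,u)$ a \emph{point} if some path passes it. By steering, each $v_i=(c_i,\zeta_i|_{c_i})$ is a point.

Points on distinct channels are passed by a common path. To see this, descend from the root following each word $u$ on its channel $c$. Apply Lemma~\ref{lem:chan}, taking for $\xi$ the projection of a finite path that passes $(c,u)$. With (P2) it shows that the required branches exist, and with (P1) that the maximal path obtained goes beyond $u$ on $c$.

Consider two points on different channels, with common participant $\p$. On a path passing both, the actions of $\p$ are determined until the first is passed: its process fixes the channel, which is one of these two, and the corresponding word fixes the message. So the order of the two points does not depend on the path. Write $v\lhd v'$ if $v$ comes first. By the previous paragraph, $\lhd$ is asymmetric, and it is transitive on triples of points from three distinct channels. The history $\zeta_{i+1}$ shows that $v_{i+1}\lhd v_i$. Therefore $v_{i+2}\lhd v_i$ as well.

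Let $B_i$ be the set of points $v$ on $c_{i+1}$ with $v\lhd v_i$. Each is determined by a finite path $\theta$ of $\G\on\p_{i+1}$ with $\theta|_{c_i}\sqsubseteq\zeta_i|_{c_i}$. These paths form a finitely branching tree, with no infinite branch by Lemma~\ref{lem:chan}. So $B_i$ is finite. If $v\in B_{i+3}$, then $v\lhd v_{i+3}\lhd v_{i+2}$ gives $v\lhd v_{i+2}$, and $v_{i+2}\lhd v_i$ then gives $v\in B_i$. Moreover $v_{i+1}\in B_i\setminus B_{i+3}$, since $v_{i+3}\lhd v_{i+1}$. Thus $B_0\supsetneq B_3\supsetneq B_6\supsetneq\cdots$, a contradiction.
\end{proof}

\section{Related Work and Conclusions}\label{sec:rel}

The calculus, the n-events, the g-events and the plan of comparing the two semantics through their traces are due to Castellani, Dezani-Ciancaglini and Giannini~\cite{CDG}. Their argument breaks at the claim that a configuration contains a causal set of each of its events. Their PES semantics of global types needs no change. They expected the results to extend to projection with merge. Example~\ref{ex:merge} shows that this cannot be done by discarding unreachable events, and Theorem~\ref{th:iso} does it by adding guards, which adapt the self-conflicting events of Boudol and Castellani~\cite{BC}.

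The work closest to Section~\ref{sec:char} is~\cite{CG}. It proves that the well-formed types of a network have the same PES, and that projectability and boundedness imply semantic counterparts. Theorem~\ref{th:char} gives conditions that are also sufficient, and applies to abstract PESs that are not assumed to come from a type.

Van Glabbeek, H\"ofner and Horne~\cite{GHH} synthesised global types from lock-free networks by fair scheduling. Pischke and Yoshida~\cite{PY} showed that a round robin turns any safe and live typing context into a trace equivalent global type, projectable with full merge. The construction in Lemma~\ref{lem:sched}(1) is this idea, applied to arbitrary session languages. Condition (F1) resembles the projection-free typing of Barbanera and Dezani-Ciancaglini~\cite{BD}. These works relate typing to operational properties of networks, whereas our characterisation is stated on causality, conflict and labels.

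Proposition~\ref{prop:dom} and Lemma~\ref{lem:cells} are instances of the classical correspondence between traces and event structures~\cite{RT}. Session structures are confusion-free, and our weights come from cell valuations in the sense of Varacca, V\"olzer and Winskel~\cite{VVW}, who studied sets of configurations of total probability one. What we add is that such identities, one for each local history, express exactly the well-formedness of a global type.

Like the problems posed in~\cite{CDG,CG}, our characterisation concerns structures whose events carry their communications. We do not know a comparable description of the unlabelled PESs that admit such a labelling, and we have not considered asynchronous communication.

\end{document}
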